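\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\normalfont(\roman*)},leftmargin=8mm,itemsep=3pt,topsep=3pt}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{$k$-products, cliques, and matching cuts}
\author{Claude}
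\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-product glues two matrices along $k-1$ special rows. On slack matrices it corresponds to the simplicial glued product of polytopes. Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia recognize $k$-products among $m\times n$ matrices in time $O(m^{k+3}(m+n))$, by trying every choice of special rows.

We show that the best possible coefficient of $k$ in the exponent is exactly the same as for detecting $k$-cliques in graphs. In particular, $k$-products can be recognized in time $f(k)\,m^{0.791k}(mn)^{O(1)}$, and any improvement of this coefficient for one of the two problems carries over to the other. The algorithm uses cut-rank minimization to bound a VC-dimension constructively. The converse reduction produces slack matrices, and also proves W[1]-hardness.

We then let $k$ be arbitrary. We prove that it is NP-complete to decide whether a matrix is a $k$-product for some $k$, and that the problem remains hard for slack matrices of $2$-level polytopes.
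\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many combinatorial objects are best understood by cutting them along a simple interface, and the algorithmic value of such a decomposition depends on how fast the interface can be found. In a graph, for instance, a clique cut-set can be found in polynomial time however large it is~\cite{Tarjan,Whitesides}. Here we ask how hard it is to find the analogous interface in a matrix or a polytope.

Write $[m]:=\{1,\dots,m\}$. A list of $k-1$ rows of a matrix is \emph{special} if the restrictions of the columns to these rows take exactly the $k$ values $\zero,e_1,\dots,e_{k-1}$. Let $S_1,S_2$ be real matrices, each with $k-1$ special rows. The matrix $S_1\otimes_k S_2$ has one column for every pair formed by a column of $S_1$ and a column of $S_2$ that agree on the special rows. That column is obtained by stacking the two and keeping one copy of the special rows. For example, with the last rows special,
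\[
\begin{pmatrix}a&b&c\\0&0&1\end{pmatrix}\otimes_2
\begin{pmatrix}d&e&f\\0&1&1\end{pmatrix}=
\begin{pmatrix}a&b&c&c\\d&d&e&f\\0&0&1&1\end{pmatrix}.
\]
A matrix $S$ is a \emph{$k$-product} if, up to permuting rows and columns, $S=S_1\otimes_kS_2$ where each of $S_1,S_2$ has fewer rows and fewer columns than $S$.

This operation was introduced by Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia~\cite{ACFFHM} for a geometric reason. A \emph{slack matrix} of a polytope $P$ records the slack of each vertex of $P$ (a column) in each inequality of a linear description of $P$ (a row). It is \emph{non-redundant} if its rows are in bijection with the facets. On non-redundant slack matrices, the $k$-product expresses the \emph{simplicial glued product} of polytopes, which goes back to Margot~\cite{Margot}. It includes the Cartesian product, and the gluing of stable set polytopes along a clique cut-set.

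The main theorem of~\cite{ACFFHM} states that $k$-products are recognizable in polynomial time for each constant $k$. The running time on an $m\times n$ matrix is $O(m^{k+3}(m+n))$: all sets of $k-1$ rows are enumerated, and each is tested by submodular minimization. The cases $k\leq2$ appear in~\cite{ACFFHMconf}, and fast factorization algorithms for $k=1$ are known in database theory~\cite{OKA}. A faster test does not remove the factor $m^{k-1}$ caused by the enumeration. We are not aware of an earlier algorithm that avoids this factor, or of an earlier hardness result.

We identify the optimal coefficient of $k$ in the exponent. Call a real number $\alpha$ \emph{admissible} if there is an integer $q\geq3$ with $\alpha q\geq 2$ such that a $q$-clique in a $\nu$-vertex graph can be detected deterministically in time $O(\nu^{\alpha q})$. Let
\[
\gamma:=\inf\{\alpha:\alpha\text{ is admissible}\}.
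\]
If $\omega$ is the exponent of matrix multiplication, then $\gamma\leq\omega/3$~\cite{NP}. Thus $\gamma<0.791$ by~\cite{VXXZ}, and the bound $\omega\leq9/4$ announced in~\cite{OpenAI} gives $\gamma\leq3/4$. Our main result is the following.

\begin{thm}\label{thm:upper}
For every $\alpha>\gamma$ there are a constant $c$, a computable function $f$, and an algorithm that, given $S\in\R^{m\times n}$ and $k\geq2$, decides in time
\[
f(k)\,m^{\alpha k}\,(mn)^{c}
\]
whether $S$ is a $k$-product. If it is, the algorithm returns the factors and their special rows.
\end{thm}

By~\cite[Corollary~11]{ACFFHM}, the same algorithm recognizes simplicial glued products from a slack matrix, once redundant rows are deleted and each row is scaled to have maximum entry $1$. The range of $\alpha$ cannot be extended below $\gamma$, even in this geometric setting.

\begin{thm}\label{thm:lower}
Let $\alpha,c\geq0$. Suppose that, for every fixed $k$, one can decide in time $O(m^{\alpha k}(mn)^c)$ whether a non-redundant $m\times n$ slack matrix is a $k$-product. Then $\alpha\geq\gamma$. Moreover, this problem is $\mathrm{W}[1]$-hard when parameterized by $k$.
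\end{thm}

Neither theorem assumes anything about the value of $\gamma$, which is not known to be positive; see~\cite{JMN} and its references for recent work on clique algorithms. The gain in Theorem~\ref{thm:upper} concerns large fixed $k$. We have not optimized $c$, and our $f$ is doubly exponential.

The obstacle in reducing to cliques is that all $k-1$ special rows must agree on one partition of the remaining rows. Each special row is compatible with up to $n$ partial partitions, and recording these naively would cost a factor $n^{\Theta(k)}$. We reduce their number to $(\log n)^{O_k(1)}$ by a VC-dimension argument. Bounds on the VC-dimension of the components left after deleting a few vertices are known for graphs and digraphs~\cite{ALLS,FM}, and sets of small cut-rank are studied in~\cite{OS,OSok}. Our Lemma~\ref{lem:trace} is in the spirit of both lines of work.

Finally, one may ask whether a matrix decomposes at all, for an unspecified $k$. This question is especially natural for \emph{$2$-level polytopes}, those with a $0/1$ slack matrix, since about half of them decompose in small dimension~\cite{ACFFHM}. Here the analogy with clique cut-sets breaks down.

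\begin{thm}\label{thm:np}
It is $\mathrm{NP}$-complete to decide whether a $0/1$ matrix is a $k$-product for some $k$, and also to decide this for a value of $k$ given in the input. Both problems remain $\mathrm{NP}$-hard on non-redundant slack matrices of $2$-level polytopes.
\end{thm}

\smallskip
\noindent\textbf{Paper Outline.}
Section~\ref{sec:def} describes $k$-products in terms of independence and proves the structural lemma behind the algorithm. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:algorithms}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:np} in Section~\ref{sec:np}.

\section{Splits, atoms, and $k$-products}\label{sec:def}

Fix $S\in\R^{m\times n}$. All that matters about the entries is which of them are equal to each other, to $0$, or to $1$. We may therefore assume that they lie in $\{0,\dots,n+1\}$. Let $V\subseteq\R^m$ be the set of distinct columns, and let $\mu(c)$ be the number of times a vector $c$ occurs as a column.

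Let $C$ be a uniformly random column, counted with multiplicity, and let $C_Z$ be its restriction to $Z\subseteq[m]$. For non-empty $U\subseteq V$, the words ``on $U$'' mean conditioned on $C\in U$. A row is \emph{active} on $U$ if it is not constant on $U$. A set $Z\subseteq[m]$ is \emph{free} on $U$ if $C_Z$ and $C_{[m]\setminus Z}$ are independent on $U$. The next lemma restates Lemma~14, Theorem~16 and Lemma~17 (with its proof) of~\cite{ACFFHM}.

\begin{lem}[Aprile et al.~\cite{ACFFHM}]\label{lem:atoms}
The rows active on $U$ have a unique partition $\cF(U)$ with the following property: a set $Z$ is free on $U$ if and only if its active rows form a union of members of $\cF(U)$. This partition can be computed in polynomial time.
\end{lem}

We call the members of $\cF(U)$ the \emph{atoms} of $U$. The variables $C_F$ with $F\in\cF(U)$ are non-constant and mutually independent on $U$, so $|\cF(U)|\leq\log_2n$.

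A \emph{candidate} is a non-zero $0/1$ row $x$. We put $V_x:=\{c\in V:c_x=1\}$. A set $K$ of $k-1$ candidates is special exactly when the sets $V_x$ with $x\in K$ are pairwise disjoint and $V_0:=V\setminus\bigcup_{x\in K}V_x$ is non-empty. These $k$ sets are the \emph{blocks} of $K$.

A \emph{split} is a partition $(K,X,Y)$ of $[m]$ such that $K$ is a special set of $k-1$ rows, $X,Y\neq\emptyset$, and $Y$ (equivalently, $X$) is free on every block. In a split, exchanging the $Y$-parts of two columns of a block gives two columns of that block. The split is \emph{proper} if each of $X$ and $Y$ contains a row that is active on some block.

By~\cite[Lemma~14]{ACFFHM}, $(K,X,Y)$ is a split if and only if $S=S_1\otimes_kS_2$ for matrices with row sets $X\cup K$ and $Y\cup K$ and special rows $K$. Such matrices are found in polynomial time from the split. Note that $S_1$ has fewer columns than $S$ if and only if two columns of $S_2$ agree on $K$, and symmetrically for $S_2$. Hence \emph{a matrix with a proper split is a $k$-product, and the converse holds if its columns are distinct}. The additional $k$-products caused by repeated columns are treated in Section~\ref{sec:conclude}.

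The following lemma says that a split constrains the atoms of all candidates, including those that are not special rows.

\begin{lem}\label{lem:types}
Let $(K,X,Y)$ be a split. There are families $\cT_X,\cT_Y$ of at most $2^k$ sets each such that the following holds for every candidate $x$ and every $F\in\cF(V_x)$.
\begin{enumerate}
\item If $F\cap K=\emptyset$, then $F\subseteq X$ or $F\subseteq Y$.
\item $F\cap X\in\cT_X$ or $F\cap Y\in\cT_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the candidates $x\notin Y$ and use them to define $\cT_Y$. The candidates $x\notin X$ are symmetric and give $\cT_X$. For a block $U$, let $\beta_U$ be the law of $C_Y$ on $U$. Let $\cU$ be the set of blocks that meet $V_x$. Both the block of $C$ and the event $C\in V_x$ are determined by $C_{X\cup K}$. Therefore,
\begin{equation}\label{eq:law}
\text{on $V_x$, the law of $C_Y$ given $C_{X\cup K}$ is $\beta_U$, where $U$ is the block of $C$.}
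\end{equation}

(i) Since $F$ is free on $V_x$ and avoids $K$, the law of $C_F$ on $V_x$ equals its law on $V_x\cap U$ for any $U\in\cU$. Under this law $C_{F\cap X}$ and $C_{F\cap Y}$ are independent, by~\eqref{eq:law}. Thus $F\cap Y$ is free on $V_x$, so it equals $\emptyset$ or $F$.

(ii) By~\eqref{eq:law}, a set $Z\subseteq Y$ is free on $V_x$ if and only if $C_Z$ is independent of $C_{Y\setminus Z}$ under each $\beta_U$ with $U\in\cU$, and has the same law under all of them. So the largest subset of $Y$ that is free on $V_x$ depends only on $\cU$. Call it $Z_{\cU}$. By Lemma~\ref{lem:atoms}, $Y\setminus Z_{\cU}$ is the union of the sets $F'\cap Y$ over the atoms $F'\not\subseteq Y$ of $V_x$.

Two rows of $K$ that are active on $V_x$ are dependent there, because they are never both $1$. Hence at most one atom of $V_x$ meets $K$. If $F$ is this atom, then (i) gives $F\cap Y=Y\setminus Z_{\cU}$. Otherwise $F\cap X$ or $F\cap Y$ is empty. It suffices to let $\cT_Y$ consist of $\emptyset$ and the at most $2^k-1$ sets $Y\setminus Z_{\cU}$.
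\end{proof}

\section{Algorithms}\label{sec:algorithms}

Throughout this section $k\geq2$, and $\alpha$ is admissible, as witnessed by an integer $q$. Exponents written $O(1)$ may depend on $\alpha$ and $q$ but not on $k$. The letter $f$ stands for various computable functions.

We look for a proper split in three steps. First we guess a constant number of rows and columns, which describe how the block $V_0$ is divided. Then we compute, for each candidate, a short list of ways to distribute its atoms between $X$ and $Y$. Finally we choose $k-1$ compatible entries from these lists with a clique algorithm.

\subsection{Anchors}

An \emph{anchor} consists of two rows $s,t$ and seven columns $v,a^*,b^*,c^1,c^2,c^3,c^4$, not necessarily distinct, with $c^1_s\neq c^2_s$ and $c^3_t\neq c^4_t$. There are at most $m^2n^7$ anchors, and the algorithm tries them all. Fix one. A candidate $x$ is \emph{allowed} if
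\[
v_x=0,\qquad c^1_x=c^2_x,\qquad c^3_x=c^4_x.
\]
Any $k-1$ allowed candidates with pairwise disjoint sets $V_x$ form a special set. For this set, $v\in V_0$ and each of $s,t$ is active on some block.

While working with this anchor, we subtract $v$ from all columns, including those of the anchor. This affects neither the allowed candidates nor activity and freeness, and now $\zero\in V$. Writing $\supp(c)$ for the set of rows in which $c$ is non-zero, define
\begin{align*}
A^*&:=\{c\in V:\supp(c)\cap\supp(b^*)=\emptyset,\ c+b^*\in V\},\\
B^*&:=\{c\in V:\supp(c)\cap\supp(a^*)=\emptyset,\ c+a^*\in V\}.
\end{align*}

Given a split $(K,X,Y)$, let $A$ and $B$ be the sets of columns whose support lies in $X$ and in $Y$, respectively. The split \emph{fits} the anchor if $K$ consists of allowed candidates, $s\in X$, $t\in Y$, and $a^*$ and $b^*$ are members of $A$ and $B$, respectively, with inclusion-wise maximal support. Every proper split fits some anchor: choose $v\in V_0$, choose $s\in X$ and $t\in Y$ together with pairs of columns showing that they are active on a block, and then choose $a^*,b^*$.

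\begin{lem}\label{lem:zero}
If a split fits the anchor, then $V_0=\{a+b:a\in A,\ b\in B\}$, and $\mu(a+b)\mu(\zero)=\mu(a)\mu(b)$ for all $a\in A$ and $b\in B$. Moreover, $A=A^*\cap V_0$ and $B=B^*\cap V_0$.
\end{lem}

\begin{proof}
The first sentence holds because $Y$ is free on $V_0$ and $\zero\in V_0$. It implies $B\subseteq B^*\cap V_0$. Conversely, suppose that $a+b\in B^*$ with $a\in A$ and $b\in B$. Then $a$ and $a^*$ have disjoint supports, and $a+a^*+b\in V_0$. Hence $a+a^*\in A$, and the maximality of $a^*$ forces $a=\zero$. The argument for $A$ is symmetric.
\end{proof}

Let $\cH$ be the union of the families $\cF(V_x)$ over all allowed candidates $x$. Let $J$ be the bipartite graph on $E:=[m]\sqcup\cH$ that joins each atom to its rows. Given a split that fits the anchor, let $J_K$ be obtained from $J$ by deleting the atoms that meet $K$. The \emph{seeds} are the row $t$ and the rows in $\bigcup_{b\in B}\supp(b)$. A proper split $(K,X,Y)$ is \emph{minimal} if there is no proper split $(K,X',Y')$ with $Y'\subsetneq Y$.

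\begin{lem}\label{lem:reach}
If a minimal split fits the anchor, then $Y$ is the set of rows reachable from the seeds in $J_K$.
\end{lem}

\begin{proof}
Let $Y'$ be this set of rows. The seeds lie in $Y$, so $Y'\subseteq Y$ by Lemma~\ref{lem:types}(i). For $x\in K$, each atom of $V_x$ avoids $K$, and is therefore contained in $Y'$ or disjoint from it. Thus $Y'$ is free on $V_x$. Every row of $Y$ that is active on $V_0$ is a seed, so $Y'$ is also free on $V_0$. Since $t\in Y'$ and $s\notin Y'$, we obtain a proper split, and minimality gives $Y'=Y$.
\end{proof}

\subsection{Short lists via cut-rank minimization}

Let $\Gamma$ be the symmetric $E\times E$ matrix obtained from the adjacency matrix of $J$ by replacing its zero submatrix on $[m]\times[m]$ with
\[
\Gamma_{rr'}:=|\{c\in B^*:c_r\neq0\text{ and }c_{r'}\neq0\}|\qquad(r,r'\in[m]).
\]
It depends only on $S$ and the anchor. The \emph{cut-rank} $\kappa(W):=\rk_{\Q}\Gamma[W,E\setminus W]$ is a non-negative symmetric submodular function of $W\subseteq E$ (see~\cite{OS}). In particular,
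\begin{equation}\label{eq:diff}
\kappa(W\setminus W')\leq\kappa(W)+\kappa(W').
\end{equation}
By submodular function minimization~\cite{Schrijver}, we can minimize $\kappa(W)$ in polynomial time over all $W$ having a prescribed intersection with a given set.

\begin{lem}\label{lem:rank}
If a split fits the anchor, then there is $W\subseteq E$ with $W\cap[m]=Y$ and $\kappa(W)\leq\rho:=2^{k+2}$.
\end{lem}

\begin{proof}
Take $W:=Y\cup\{F\in\cH:F\cap X\in\cT_X\}$. By Lemma~\ref{lem:types}, $\Gamma[\cH\cap W,X]$ has at most $2^k$ distinct rows and $\Gamma[Y,\cH\setminus W]$ has at most $2^k$ distinct columns. The matrix $\Gamma[\cH\cap W,K]$ has $k-1$ columns, and $\Gamma[\cH,\cH]=0$.

It remains to consider $\Gamma[Y,X\cup K]$. A block $U$ is the Cartesian product of its projections to $X\cup K$ and to $Y$. Let $c\in U$. As $\supp(a^*)\subseteq X$, the vector $c+a^*$ is a column if and only if it lies in $U$. So whether $c\in B^*$ depends only on the restriction of $c$ to $X\cup K$. Hence $B^*\cap U$ is again a Cartesian product, and its contribution to $\Gamma[Y,X\cup K]$ has rank at most $1$. Summing over the blocks gives rank at most $k$. Altogether $\kappa(W)\leq2^{k+1}+2k\leq\rho$.
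\end{proof}

Put $d:=k\rho$, let $p$ be the least positive integer with $2^{dk}(p+1)^{2d+1}<2^p$, and put $h:=kp$. Then $h=2^{O(k)}$. We come to the main lemma of the section.

\begin{lem}\label{lem:trace}
Given a set $R$ of $h$ rows, one can compute in time $f(k)(mn)^{O(1)}$ a set $R'\subseteq R$ such that $Y\cap R\neq R'$ for every minimal split $(K,X,Y)$ that fits the anchor.
\end{lem}

\begin{proof}
Partition $R$ into sets $R_1,\dots,R_k$ of size $p$. For each $i$, compute a set $W'_i$ that minimizes $\kappa$ subject to $W'_i\cap R=R_i$. If $\kappa(W'_i)>\rho$ for some $i$, we may return $R':=R_i$, by Lemma~\ref{lem:rank}. Otherwise, put $W_i:=W'_i\setminus\bigcup_{j<i}W'_j$. These sets are pairwise disjoint, $R_i\subseteq W_i$, and $\kappa(W_i)\leq d$ by~\eqref{eq:diff}.

For each $i$ we will list fewer than $2^p$ subsets of $R_i$, in such a way that $Y\cap R_i$ is listed for every minimal split that fits the anchor and satisfies $K\cap W_i=\emptyset$. We then pick an unlisted set $R'_i\subseteq R_i$ and return $R':=R'_1\cup\dots\cup R'_k$. This is correct because $K$ has only $k-1$ elements, and so avoids some $W_i$.

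Fix $i$ and write $W:=W_i$. Let $L_1\subseteq\Q^{W\cap[m]}$ be spanned by the columns of $\Gamma[W\cap[m],E\setminus W]$ and the vector with entries $\mathbf 1_{r=t}+\Gamma_{rr}$. Let $L_2\subseteq\Q^{W\cap\cH}$ be the column space of $\Gamma[W\cap\cH,E\setminus W]$. The space $L:=L_1\oplus L_2\subseteq\Q^W$ has dimension at most $2d+1$ and does not depend on the split.

Now consider a minimal split that fits the anchor, with $K\cap W=\emptyset$. Let $D$ be the set of atoms in $W$ that meet $K$. Then $D$ is the union of the supports of $k-1$ columns of $\Gamma[W\cap\cH,[m]\setminus W]$. This is a $0/1$ matrix of rank at most $d$, so it has at most $2^d$ distinct columns. Thus $D$ belongs to a list of at most $2^{dk}$ sets that we can compute without knowing the split.

Let $\widehat Y$ be the set of all vertices reachable from the seeds in $J_K$. For a row $r$, put
\[
\sigma(r):=\mathbf 1_{r=t}+|\{b\in B:b_r\neq0\}|=\mathbf 1_{r=t}+\Gamma_{rr}-\sum_{x\in K}\Gamma_{rx},
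\]
where the equality uses $B=B^*\cap V_0$. Put $\sigma(F):=0$ for $F\in\cH$. Then $\sigma$ is non-negative, and it is positive exactly on the seeds. Define $g\in\Q^W$ by
\[
g(e):=\sigma(e)+|\{e'\in\widehat Y\setminus W:e'\text{ is adjacent to $e$ in }J\}|.
\]
On $W\cap[m]$, the second term is a sum of columns of $\Gamma$ indexed by atoms outside $W$. On $W\cap\cH$, it is a sum of columns indexed by rows outside $W$. Since also $K\subseteq E\setminus W$, we have $g\in L$.

For $r\in R_i$, let $Z_r$ be the vertex set of the component of $r$ in $J[W\setminus D]$, and let $\varphi_r$ be the linear form on $L$ that sums the coordinates in $Z_r$. These forms are determined by $D$. By Lemma~\ref{lem:reach}, $r\in Y$ if and only if $Z_r$ contains a seed or a neighbor of $\widehat Y\setminus W$. As $g$ is non-negative, this gives
\[
R_i\setminus Y=\{r\in R_i:\varphi_r(g)=0\}.
\]
Choose $T\subseteq R_i\setminus Y$ indexing a basis of the span of the forms $\varphi_r$ that vanish at $g$. Then $|T|\leq2d+1$, and $R_i\setminus Y$ consists of all $r\in R_i$ such that $\varphi_r$ is spanned by $\{\varphi_{r'}:r'\in T\}$. So $Y\cap R_i$ can be computed from the pair $(D,T)$. There are at most $2^{dk}(p+1)^{2d+1}<2^p$ such pairs, and running through them gives the required list.
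\end{proof}

We use the Sauer--Shelah lemma~\cite{Sauer,Shelah} in the following form. Let $\mathcal L$ be a family of subsets of an $\ell$-element set. If every $h$-element subset $R$ has a subset that is not of the form $Z\cap R$ with $Z\in\mathcal L$, then $|\mathcal L|\leq(\ell+1)^h$.

\begin{cor}\label{cor:list}
For each allowed candidate $x$, one can compute in time $f(k)(mn)^{O(1)}$ a list $\mathcal L_x$ of at most $(1+\log_2n)^h$ subfamilies of $\cF(V_x)$ with the following property. If a minimal split fits the anchor and $x\in K$, then $\{F\in\cF(V_x):F\subseteq Y\}\in\mathcal L_x$.
\end{cor}

\begin{proof}
Choose one row from each of the $\ell\leq\log_2n$ atoms of $V_x$. Apply Lemma~\ref{lem:trace} to every set $R$ of $h$ chosen rows. Among the $2^\ell\leq n$ sets $Z$ of chosen rows, keep those with $Z\cap R\neq R'$ for all $R$, and list the corresponding families of atoms. If $x\in K$, then each atom of $V_x$ lies in $X$ or in $Y$, so the required family is listed. The size bound is the Sauer--Shelah lemma. The time bound follows from
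\begin{equation}\label{eq:log}
(1+\log_2n)^{j}\leq 2^{O(j\log j)}\,n\qquad\text{for all }j\geq2. \qedhere
\end{equation}
\end{proof}

\subsection{Reduction to cliques}

For every allowed candidate $x$ and every $\mathcal G\in\mathcal L_x$, form a \emph{node} $u$ with
\[
x_u:=x,\qquad X_u:=\{s\}\cup\bigcup_{F\in\cF(V_x)\setminus\mathcal G}F,\qquad Y_u:=\{t\}\cup\bigcup_{F\in\mathcal G}F.
\]
Discard it if $X_u\cap Y_u\neq\emptyset$. Let $H$ be the graph on the remaining nodes in which $u,u'$ are adjacent if $V_{x_u}\cap V_{x_{u'}}$, $X_u\cap Y_{u'}$ and $Y_u\cap X_{u'}$ are all empty.

The graph $H$ does not account for the block $V_0$, which depends on all special rows at once. We handle this block with one quadratic equation. Call $c\in V$ \emph{bad} if it is not a sum $a+b$ of columns $a\in A^*$ and $b\in B^*$ with disjoint supports. Call $(a,b)\in A^*\times B^*$ \emph{bad} if the supports of $a$ and $b$ meet or $\mu(a+b)\mu(\zero)\neq\mu(a)\mu(b)$. Take a variable $\xi_u$ for each node, put $\zeta_c:=1-\sum_{u:\,c\in V_{x_u}}\xi_u$ for $c\in V$, and let
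\[
\Phi:=\sum_{c\text{ bad}}\zeta_c+\sum_{(a,b)\text{ bad}}\zeta_a\zeta_b
+\sum_u\xi_u\Bigg(\sum_{\substack{a\in A^*\\ \supp(a)\cap Y_u\neq\emptyset}}\zeta_a+\sum_{\substack{b\in B^*\\ \supp(b)\cap X_u\neq\emptyset}}\zeta_b\Bigg).
\]
This polynomial has degree at most $2$ and integer coefficients of absolute value $O(n^2)$. A \emph{solution} is a clique of $k-1$ nodes of $H$ whose indicator vector is a zero of $\Phi$.

\begin{lem}\label{lem:encode}
If a minimal split fits the anchor, then there is a solution. Conversely, from any solution one can compute a proper split in polynomial time.
\end{lem}

\begin{proof}
If $Q$ is a clique of $k-1$ nodes, then $K=\{x_u:u\in Q\}$ is a special set. At the indicator vector of $Q$, the value of $\zeta_c$ is $1$ for $c\in V_0$ and $0$ otherwise. So $Q$ is a solution if and only if:
\begin{enumerate}[(a)]
\item $V_0$ contains no bad column and no bad pair;
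\item for $u\in Q$, the supports of the columns in $A^*\cap V_0$ avoid $Y_u$, and those of the columns in $B^*\cap V_0$ avoid $X_u$.
\end{enumerate}

Given a minimal split that fits the anchor, Corollary~\ref{cor:list} provides for each $x\in K$ a node $u$ with $x_u=x$, $X_u\subseteq X$ and $Y_u\subseteq Y$. These nodes form a clique, and (a) and (b) hold by Lemma~\ref{lem:zero}.

Conversely, let $Q$ be a solution. Put $A':=A^*\cap V_0$, $B':=B^*\cap V_0$, and
\[
X^\circ:=\bigcup_{u\in Q}X_u\cup\bigcup_{a\in A'}\supp(a),\qquad
Y:=\bigcup_{u\in Q}Y_u\cup\bigcup_{b\in B'}\supp(b).
\]
These sets are disjoint, by the definition of $H$ and by (a) and (b). Each of their rows is active on some block (recall that $\zero\in V_0$), so they avoid $K$. Let $X:=[m]\setminus(K\cup Y)$, which contains $X^\circ$. For $u\in Q$, each atom of $V_{x_u}$ lies in $X$ or in $Y$, so $Y$ is free on $V_{x_u}$.

By (a), every $c\in V_0$ is a sum of columns $a\in A^*$ and $b\in B^*$ with disjoint supports. Both vanish on $K$, so $a\in A'$ and $b\in B'$, and they are the $X$-part and the $Y$-part of $c$. Again by (a), for all $a\in A'$ and $b\in B'$ the vector $a+b$ is a column in $V_0$ of multiplicity $\mu(a)\mu(b)/\mu(\zero)$. Hence $Y$ is free on $V_0$. Thus $(K,X,Y)$ is a split, and it is proper because $s\in X$ and $t\in Y$.
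\end{proof}

To find a solution we combine two standard devices: the grouping of Ne\v set\v ril and Poljak~\cite{NP}, and the guessing of small edge weights (see, e.g.,~\cite{ALW}).

\begin{lem}\label{lem:clique}
Let $H$ be any graph on $N$ nodes. Let $\Phi$ be a polynomial of degree at most $2$, with one variable per node and integer coefficients of absolute value at most $M$, where $M\geq1$. In time $f(k)N^{\alpha k}(NM)^{O(1)}$ one can find a $(k-1)$-clique whose indicator vector is a zero of $\Phi$, or conclude that there is none.
\end{lem}

\begin{proof}
Write $k-1=k_1+\dots+k_q$ with integers $0\leq k_i\leq k/q+1$, and let $\mathcal K_i$ be the family of cliques of size $k_i$. For pairwise disjoint $Q_i\in\mathcal K_i$, the value of $\Phi$ at the indicator vector of $Q_1\cup\dots\cup Q_q$ can be written as $\sum_{i<j}\Phi_{ij}(Q_i,Q_j)$. To do so, charge each non-vanishing monomial to the lexicographically first pair $i<j$ such that $Q_i\cup Q_j$ contains its variables. We have $|\Phi_{ij}|\leq k^2M$.

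Try each of the at most $(2k^2M+1)^{q^2}$ integer vectors $(w_{ij})_{i<j}$ with $|w_{ij}|\leq k^2M$ and sum zero. Build the $q$-partite graph on $\mathcal K_1\sqcup\dots\sqcup\mathcal K_q$ that joins $Q_i$ to $Q_j$ if they are disjoint, their union is a clique, and $\Phi_{ij}(Q_i,Q_j)=w_{ij}$. The desired clique exists if and only if one of these graphs has a $q$-clique.

Each graph has $\nu\leq qN^{k/q+1}$ vertices. Since $\alpha q\geq2$, it is built and tested in time $f(k)N^{\alpha k}(NM)^{O(1)}$. If it has a $q$-clique, we find one with $O(\log\nu)$ further tests, by repeatedly dividing the vertices into $q+1$ nearly equal parts and discarding a part that is not needed.
\end{proof}

\subsection{Assembling the algorithm}\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every $\alpha>\gamma$ is admissible. For each anchor, construct $H$ and $\Phi$ and apply Lemma~\ref{lem:clique}. Here $N\leq m(1+\log_2n)^h$ and $M=O(n^2)$. By~\eqref{eq:log}, the total time is $f(k)m^{\alpha k}(mn)^{O(1)}$. If $S$ has a proper split, then it has a minimal one, which fits some anchor. By Lemma~\ref{lem:encode}, we therefore find a proper split whenever one exists. This proves the theorem for matrices with distinct columns.

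It remains to detect $k$-products that come from a split that is not proper. Suppose first that $|V|\leq k$. Then there are at most $2^k$ distinct candidates, so we can search for a special set exhaustively. If one exists, each block is a single column. In that case $S$ is a $k$-product exactly when $m\geq k+1$ and $\prod_{c\in V}\mu(c)$ is composite, and the factors are obtained by factoring the multiplicities.

Now let $|V|>k$, so that for every special set some row is active on some block. If $S$ is a $k$-product through a split that is not proper, we may assume that the rows of $Y$ are constant on each block. As $S_1$ has fewer columns than $S$, some column of $S_2$ occurs $\delta\geq2$ times. Thus there is a special set $K$ such that
\begin{equation}\label{eq:deg}
\parbox{0.82\textwidth}{some row $y\notin K$ is constant on each block, and some integer $\delta\geq2$ divides all multiplicities in one block.}
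\end{equation}
Conversely, \eqref{eq:deg} makes $S$ a $k$-product. Indeed, let $S_2$ have row set $K\cup\{y\}$, with $\delta$ equal columns for that block and one column for each other block. Obtain $S_1$ from $S$ by deleting $y$ and dividing the multiplicities in that block by $\delta$. Both have fewer rows and columns than $S$, because $|V|>k$.

To test~\eqref{eq:deg}, guess $y$, $\delta\leq n$, a column $v\in V_0$, and a column $w$ of the distinguished block, with $w=v$ if this block is $V_0$. Keep the candidates $x\neq y$ such that $v_x=0$, the row $y$ is constant on $V_x$, and, in case $w\in V_x$, all multiplicities in $V_x$ are divisible by $\delta$. Let $T$ consist of the columns $c$ with $c_y\neq v_y$. If $w\neq v$, add $w$ to $T$. If $w=v$, add all columns whose multiplicity is not divisible by $\delta$. We need $k-1$ kept candidates whose sets $V_x$ are pairwise disjoint and cover $T$. Lemma~\ref{lem:clique} finds them within the time bound, using the disjointness graph and $\Phi=|T|-\sum_x|T\cap V_x|\,\xi_x$.
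\end{proof}

\section{Encoding cliques in slack matrices}\label{sec:lower}

We now build a polytope whose special sets of rows correspond to the cliques of a given graph. To prevent unwanted facets from giving $0/1$ rows, we make them come from pentagons.

Fix a convex pentagon $\Pi$ with integer vertices. Let $\Lambda\subseteq\R^3$ be the cone spanned by the five \emph{generators} $(1,z)$, where $z$ is a vertex of $\Pi$. It is described by five inequalities with integer coefficients. The slack of each takes at least three values on the generators, since no three vertices of $\Pi$ are collinear. The \emph{height} $\hgt(z)$ of $z\in\R^3$ is its first coordinate.

Let $G$ be a graph on $\nu$ vertices, let $\ell\geq1$, and let $\cI$ be the set of $\ell$-cliques of $G$, which we assume to be non-empty. Two distinct members $I,I'$ of $\cI$ \emph{conflict} if $I\cup I'$ is not a clique of size $2\ell$. A \emph{bundle} consists of one or two disjoint non-empty subsets of $\cI$, its \emph{sides}. We use the bundle with the single side $\cI$. In addition, for all vertices $u,u',w$ with $u,u'$ equal or non-adjacent, we use the bundle with sides
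\[
\{I\in\cI:u\in I,\ w\in I\}\quad\text{and}\quad\{I\in\cI:u'\in I,\ w\notin I\},
\]
provided both are non-empty. There are at most $\nu^3+1$ bundles. Two cliques conflict if and only if they lie on opposite sides of some bundle.

Take a real variable $\lambda_\beta$ for each bundle $\beta$, a variable $z_{\beta,I}\in\Lambda$ for each $I$ on a side of $\beta$, and variables $y_I\in\Lambda$ and $x_I\geq0$ for each $I\in\cI$. Let $P'$ be defined by these constraints and the equations
\[
\sum_\beta\lambda_\beta=1,\qquad
\sum_{I\in L}\hgt(z_{\beta,I})=\lambda_\beta\quad(L\text{ a side of }\beta),\qquad
x_I+\hgt(y_I)=\sum_\beta\hgt(z_{\beta,I})\quad(I\in\cI).
\]
Let $S$ be the slack matrix of $P:=P'\times\Pi$. It has one row for each $x_I\geq0$, five rows for each variable in $\Lambda$, and five rows for the factor $\Pi$.

\begin{lem}\label{lem:pentagon}
The matrix $S$ is a non-redundant slack matrix with $O(\nu^{\ell+3})$ rows and $O(\nu^{2\ell+3})$ columns, and can be constructed in time $\nu^{O(\ell)}$. For $k\geq2$, it is a $k$-product if and only if $G$ has a clique of size $\ell(k-1)$.
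\end{lem}

\begin{proof}
Consider the following points of $P'$. Choose a bundle $\beta$ and set $\lambda_\beta=1$. Choose one clique $I$ from each side of $\beta$. For each chosen $I$, let $z_{\beta,I}$ be a generator, and either set $x_I=1$ or let $y_I$ be a generator. Set all other variables to zero.

Any point of $P'$ is the expectation of a random point of this form. Indeed, choose $\beta$ with probability $\lambda_\beta$, choose $I$ within its side with probability $\hgt(z_{\beta,I})/\lambda_\beta$, and take the option $x_I=1$ with probability $x_I/(x_I+\hgt(y_I))$. Choose the generators so that their means are $z_{\beta,I}/\hgt(z_{\beta,I})$ and $y_I/\hgt(y_I)$. Each of the points above is a vertex, since all heights lie in $[0,1]$ on $P'$ and the generators come from vertices of $\Pi$. So these points are exactly the vertices of $P'$, and the size and time bounds follow.

Each inequality is strict at some vertex. Each is also the only constraint violated by a suitable point. For $x_I\geq0$, take a vertex at which $y_I$ is a generator, double $y_I$, and set $x_I=-1$. For an inequality of a copy of $\Lambda$, take a vertex at which the corresponding variable is a generator, and move that variable at height $1$ to just beyond the middle of the relevant edge. The rows of $\Pi$ are treated in the same way. Hence $S$ is non-redundant.

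The only candidates of $S$ are the rows $x_I$. Two of them are simultaneously $1$ at some vertex exactly when their cliques conflict, and at some vertex all of them vanish. So a special set of $k-1$ rows exists if and only if $G$ has a clique of size $\ell(k-1)$. Given a special set, let $Y$ consist of the five rows of $\Pi$. Then $Y$ is free and its rows are active on every block, and the rows of some $z_{\beta,I}$ are active on $V_0$. This gives a proper split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $\ell=1$, Lemma~\ref{lem:pentagon} is a parameterized reduction from the clique problem, which is $\mathrm W[1]$-hard~\cite{DF}.

Now take $\ell=k$ and $q:=k(k-1)$. The lemma and the assumed algorithm detect $q$-cliques in time $O(\nu^{\alpha k(k+3)+c'k})$, where $c'$ does not depend on $k$. The ratio of this exponent to $q$ tends to $\alpha$ as $k\to\infty$. Hence every number larger than $\alpha$ is admissible, and $\gamma\leq\alpha$.
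\end{proof}

\section{Recognizing decomposable $2$-level polytopes}\label{sec:np}

The polytopes of Section~\ref{sec:lower} are Cartesian products, so their hardness lies in attaining the prescribed value of $k$. We now show that it is also hard to find any decomposition at all.

A \emph{matching cut} of a graph $G$ is a partition of $V(G)$ into two non-empty sets such that each vertex has at most one neighbor in the other set.

\begin{thm}[Chv\'atal~\cite{Chvatal}]\label{thm:chvatal}
It is $\mathrm{NP}$-complete to decide whether a graph of maximum degree at most $4$ has a matching cut.
\end{thm}

A vertex of degree at most $1$ makes the problem trivial, so let all degrees of $G$ lie between $2$ and $4$. Take variables $\lambda_v,z_v^1,z_v^2$ for each vertex $v$, and $a_{vw}$ for each ordered pair of adjacent vertices. Let $P_G$ be defined by $\sum_v\lambda_v=1$ and, for all $v$, $w\in N(v)$ and $i\in[2]$,
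\[
a_{vw}\geq0,\qquad \bar a_{vw}:=\lambda_v-a_{vw}\geq0,\qquad z_v^i\geq0,\qquad
g^i_{vw}:=a_{vw}+\sum_{u\in N(v)}a_{uv}-z_v^i\geq0.
\]
Let $S_G$ be the corresponding slack matrix. We name its rows $a_{vw},\bar a_{vw},z_v^i,g^i_{vw}$.

\begin{lem}\label{lem:PG}
The matrix $S_G$ is a non-redundant $0/1$ slack matrix, and can be constructed in polynomial time.
\end{lem}

\begin{proof}
The constraints imply $\lambda\geq0$. Let $P_u$ be the face on which $\lambda_u=1$. It is described by
\[
0\leq z_u^i\leq a_{uw}\leq1\quad\text{and}\quad 0\leq z_w^i\leq a_{uw}\qquad(w\in N(u),\ i\in[2]),
\]
with all remaining variables other than $\lambda_u$ equal to zero. This is a totally unimodular system in at most $14$ variables, so $P_u$ has at most $2^{14}$ vertices, all of them $0/1$ vectors.

Consider any point of $P_G$. We have $z_v^i\leq\min_wa_{vw}+\sum_{u\in N(v)}a_{uv}$. So we can write $z^i_v=z^i_{v,v}+\sum_{u\in N(v)}z^i_{v,u}$, with $0\leq z^i_{v,v}\leq\min_wa_{vw}$ and $0\leq z^i_{v,u}\leq a_{uv}$. For each $u$, the numbers $\lambda_u$, $a_{uw}$ and $z^i_{v,u}$, padded with zeros, form a point of $\lambda_uP_u$. These points sum to the given one. Hence the vertices of $P_G$ are those of the faces $P_u$. On $P_u$ we have
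\begin{equation}\label{eq:g}
g^i_{vw}=\begin{cases}a_{uw}-z_u^i&\text{if }v=u,\\ a_{uv}-z_v^i&\text{if }v\in N(u),\\ 0&\text{otherwise,}\end{cases}
\end{equation}
so $S_G$ is a $0/1$ matrix.

Let $\tau:=1/|V(G)|$. The point with all $\lambda_v=\tau$, all $a_{vw}=\tau/2$ and all $z_v^i=\tau/8$ satisfies every inequality strictly. Changing it by setting $a_{vw}=-\tau/8$, or $a_{vw}=2\tau$, or $z_v^i=-\tau$, makes only $a_{vw}$, only $\bar a_{vw}$, or only $z_v^i$ negative, respectively. Setting $a_{vw}=\tau/4$ and $z_v^i=\deg(v)\tau/2+3\tau/8$ makes only $g^i_{vw}$ negative. Thus $S_G$ is non-redundant.
\end{proof}

\begin{lem}\label{lem:yes}
If $G$ has a matching cut, then $S_G$ is a $k$-product for $k=2|V(G)|$.
\end{lem}

\begin{proof}
For each vertex $u$ choose a neighbor $u'$, taking the neighbor across the cut if there is one. The $k$ rows $a_{uu'},\bar a_{uu'}$ are candidates, and they sum to the all-ones row. So all but one of them form a special set $K$. Its blocks are the vertex sets of the faces $P_u\cap\{a_{uu'}=\varepsilon\}$ with $\varepsilon\in\{0,1\}$.

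Say that $v$ \emph{owns} the variables $a_{vw},z_v^i$ and the rows $a_{vw},\bar a_{vw},z_v^i,g^i_{vw}$. Divide the rows outside $K$ into $X$ and $Y$ according to the side of the cut that contains their owner. On each of the faces above, $\lambda$ is constant, and so is every $a_{vw}$ with $v,w$ on different sides. After substituting these constants, each inequality involves only variables owned by its own side. So the face is the Cartesian product of two polytopes, one for each side, and $Y$ is free on the block. The split is proper because, for every $u$, the row $z_u^1$ is active on the block with $a_{uu'}=1$.
\end{proof}

\begin{lem}\label{lem:no}
If $G$ has no matching cut, then $S_G$ is not a $k$-product for any $k\geq1$.
\end{lem}

\begin{proof}
Suppose otherwise. The columns of $S_G$ are distinct, so there is a proper split $(K,X,Y)$, with $K=\emptyset$ if $k=1$. For a variable $\theta$ of the form $a_{uv}$ or $z_v^i$, let $\occ(\theta)$ be the set of rows in which it occurs:
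\begin{align*}
\occ(z_v^i)&=\{z_v^i\}\cup\{g^i_{vw}:w\in N(v)\},\\
\occ(a_{uv})&=\{a_{uv},\bar a_{uv},g^1_{uv},g^2_{uv}\}\cup\{g^i_{vw}:w\in N(v),\ i\in[2]\}.
\end{align*}
Call $\theta$ \emph{live} if $\occ(\theta)\cap K=\emptyset$.

First, if $\theta$ is live, then $\occ(\theta)$ lies in $X$ or in $Y$. Indeed, the description of the faces $P_u$ shows that some two vertices of $P_G$ differ only in the coordinate $\theta$. They span an edge of the unit cube, and hence of $P_G$. Their columns differ exactly on $\occ(\theta)$, so they belong to the same block. If $\occ(\theta)$ met both $X$ and $Y$, exchanging their $Y$-parts would give two other vertices with the same midpoint. This is impossible for an edge.

Second, for each $v$ at least one of $z_v^1,z_v^2$ is live. Consider the vertices of $P_v$ with $a_{vw}=1$ for all $w\in N(v)$. On them $(z_v^1,z_v^2)$ takes all four values, and by~\eqref{eq:g} each row of $\occ(z_v^i)$ equals $z_v^i$ or $1-z_v^i$. So a row of $\occ(z_v^1)$ and a row of $\occ(z_v^2)$ are distinct and are simultaneously $1$ at some vertex. They cannot both lie in $K$.

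Third, for each $u$ at most one of the variables $a_{uv}$ is not live. This follows in the same way from the vertices of $P_u$ with $z=0$. On them $(a_{uv})_{v\in N(u)}$ takes all $0/1$ values, and each row of $\occ(a_{uv})$ equals $a_{uv}$ or $1-a_{uv}$. As $\deg(u)\geq2$, some $a_{uv}$ is live.

By the third fact, the edges $uv$ for which neither $a_{uv}$ nor $a_{vu}$ is live form a matching. Since $G$ has no matching cut, it remains connected when these edges are removed. Moreover, $\occ(a_{uv})$ meets $\occ(z_u^i)$ and $\occ(z_v^i)$ for both values of $i$. The three facts therefore imply that the sets $\occ(\theta)$ of all live variables lie on the same side, say in $X$.

We claim that the rows in $X$ determine a vertex of $P_G$. For each $u$, a live $a_{uv}$ gives $\lambda_u=a_{uv}+\bar a_{uv}$, so we know the face $P_u$ containing the vertex. For $v\in N(u)$, a live $z_v^i$ then gives $a_{uv}=g^i_{vw}+z_v^i$ by~\eqref{eq:g}, and all other $a$-variables vanish. Finally, each $z_v^i$ is recovered from $g^i_{vw}$, where $w$ is chosen so that $a_{vw}$ is live. This proves the claim.

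However, some row of $Y$ is active on a block. Exchanging $Y$-parts within that block gives two distinct columns that agree on $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The two factors, their special rows and the permutations form a certificate, so both problems are in $\mathrm{NP}$. Hardness follows from Theorem~\ref{thm:chvatal} and Lemmas~\ref{lem:PG}, \ref{lem:yes} and~\ref{lem:no}, taking $k=2|V(G)|$ when $k$ is part of the input.
\end{proof}

\end{document}
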